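\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\ck{\mathcal{K}}
\newcommand\cu{\mathcal{U}}


\begin{document}
\title[A failure of eventual categoricity]
{A failure of eventual categoricity in accessible categories with directed colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that there is an $\omega_1$-strongly compact cardinal, we construct an accessible category with directed colimits that is categorical in a sufficiently large internal size $\mu$ precisely when $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$. For regular $\mu$, this condition is the sharp inequality $\mu\triangleright\aleph_1$. Both it and its negation hold on a proper class, so Shelah's eventual categoricity conjecture fails for accessible categories with directed colimits. The example shares a feature with metric abstract elementary classes: directed colimits are completions of unions, so that an object may have more elements than its size.
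\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the program of determining how much of the classification theory of abstract elementary classes (AECs) can be carried out in accessible categories. The test question is Shelah's eventual categoricity conjecture. Say that an object has \emph{size} $\mu$ if its presentability rank is $\mu^+$, and that a category is \emph{$\mu$-categorical} if it has exactly one object of size $\mu$, up to isomorphism. The conjecture asserts that categoricity in a proper class of sizes implies categoricity in all sufficiently large sizes. In this form, which is that of Beke and Rosick\'y \cite[\S6]{BR}, it makes sense at each of the following levels of generality:
\begin{enumerate}
\item AECs, where directed colimits are unions and size is cardinality.
\item Accessible categories with directed colimits whose morphisms are monomorphisms. By \cite{LR}, these include the metric AECs (mAECs).
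\item Accessible categories with directed colimits.
\item Arbitrary accessible categories (see \cite{AR}, \cite{MP}).
\end{enumerate}
At level (1), Shelah and Vasey \cite{SV} proved the conjecture from a proper class of strongly compact cardinals, and a recent preprint \cite{O} gives a proof in ZFC. The question of how far it extends is raised in \cite[1.2]{LRV} and \cite[7.1]{V}, and versions for categories with directed colimits are discussed in \cite[\S7.2.1]{DL}. The failures of eventual categoricity exhibited in \cite{LRV} concern cardinality, and disappear when it is replaced by size. Esp\'indola \cite{E1}, \cite{E2} has announced that the conjecture holds throughout level (3) under the Singular Cardinal Hypothesis (SCH).

We show that, given a single $\omega_1$-strongly compact cardinal, the conjecture is false at level (3). More precisely (Theorem~\ref{main}), there is an accessible category with directed colimits $\ck$ such that, for all sufficiently large $\mu$,
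$$
\ck \text{ is $\mu$-categorical}\quad\Longleftrightarrow\quad \nu^{\aleph_0}<\mu\text{ for all }\nu<\mu .
$$
Thus the large cardinals that yield the conjecture for AECs in \cite{SV} refute it for accessible categories with directed colimits. It also follows that the statement announced in \cite{E1}, \cite{E2} cannot hold in full generality, unless SCH is incompatible with strongly compact cardinals. The only morphisms of $\ck$ that fail to be monomorphisms are morphisms into its terminal object. These are needed, however, and the example does not bear on level (2).

The example has a parallel in the analysis of mAECs by Lieberman and Rosick\'y \cite{LR}. They separate the existence of directed colimits from their concreteness: in an mAEC the colimit of a chain is the completion of its union, and only $\aleph_1$-directed colimits need be computed in sets. An object of size $\nu$ may then have $\nu^{\aleph_0}$ elements, and this is why the sharp inequality $\mu^+\triangleright\aleph_1$ appears as a side condition in their results on stability and saturation. We turn the same discrepancy into a source of nonisomorphic objects. In our structures, a generator can be cut into two halves in many unrelated ways, one for each $\omega$-sequence of points. Two halves of the same kind can be reassembled into a whole, but halves of different kinds cannot. Suppose we adjoin $\mu$ halves to an object of size $\nu<\mu$. If $\nu^{\aleph_0}<\mu$, most of them can be paired off, and the result is free. If $\mu\leq\nu^{\aleph_0}$, they may all be of different kinds, and it is not.

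The structures, which we call grids, are introduced in Section~\ref{grids}. We construct directed colimits in Section~\ref{colims}, prove accessibility in Section~\ref{acc}, and compute the categoricity spectrum in Section~\ref{categ}. The large cardinal enters only through Lemma~\ref{compact}. In Section~\ref{large} we show that it cannot simply be dropped, since $\ck$ is not accessible if $V=L$. We do not know whether there is a counterexample at level (3) in ZFC.

Several of the tools are adapted from elsewhere. Free completions and confined configurations go back to Hall's work on projective planes \cite{H}, and our orientations are a variant of Siebenmann's hyper-free constructions (see \cite{Si}, \cite{HP}, \cite{HPQ}). The use of a terminal object as the colimit of an ill-founded diagram follows \cite[4.14]{BR}. Halving a free generator in unrelated ways has a linear counterpart in Bergman's rings with prescribed projective modules \cite{Be}. The compactness and incompactness arguments are modeled on those for almost free groups \cite{EM}.

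\section{Grids}\label{grids}

Informally, a grid is a set that has been identified with a square in one way for each $\omega$-sequence of its own elements. We will also need partial structures of this kind. Throughout this section and the next, we work in ZFC.

\begin{defi}
A \emph{configuration} $X$ consists of two disjoint sets, whose elements are called \emph{points} and \emph{lines}, together with the following data. Call any $\omega$-sequence of points a \emph{color} of $X$. Each line $\ell$ is assigned a color $c(\ell)$, and certain triples $(x,i,\ell)$, with $x$ a point, $i\in\{0,1\}$ and $\ell$ a line, are designated as \emph{flags}. Such a flag \emph{joins} its two \emph{ends} $x$ and $\ell$, and has color $c(\ell)$. We require:
\begin{enumerate}
\item[(C1)] For each point $x$, color $a$ and $i\in\{0,1\}$, there is at most one line $\ell$ of color $a$ such that $(x,i,\ell)$ is a flag. If it exists, we denote it by $\pi_{a,i}(x)$.
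\item[(C2)] For any lines $\ell,m$ of the same color, possibly equal, there is at most one point $x$ such that $(x,0,\ell)$ and $(x,1,m)$ are flags. If it exists, we denote it by $\langle\ell,m\rangle$.
\end{enumerate}
We call $X$ a \emph{grid} if both conditions hold with ``exactly one.''
\end{defi}

In a grid, then, $(\pi_{a,0},\pi_{a,1})$ is a bijection from the set of points to the square of the set of lines of color $a$. Each point is an end of exactly two flags of each color.

A \emph{homomorphism} of configurations is a map $f$ that sends points to points, lines to lines and flags $(x,i,\ell)$ to flags $(fx,i,f\ell)$, and satisfies $c(f\ell)=f\circ c(\ell)$. A \emph{subconfiguration} is a subset that contains the entries of the color of each of its lines, equipped with all flags joining its elements. An \emph{embedding} is an isomorphism onto a subconfiguration. A \emph{subgrid} is a subconfiguration that is a grid. Subgrids of a grid are closed under intersection, so each subset $X$ lies in a least subgrid $\overline X$, its \emph{hull}.

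\begin{defi}
Suppose that each flag of a configuration $X$ is directed, so that it \emph{leaves} one of its ends and enters the other. Say that $v$ is a \emph{parent} of $u$ if some flag leaves $u$ and enters $v$, or if $u$ is a line and $v$ is an entry of $c(u)$. The choice of directions is an \emph{orientation} if:
\begin{enumerate}
\item[(O1)] At most one flag leaves each line.
\item[(O2)] All flags leaving a given point have the same color.
\item[(O3)] There is no sequence $u_0,u_1,u_2,\dots$ in which each $u_{n+1}$ is a parent of $u_n$.
\end{enumerate}
We call $X$ \emph{orientable} if it has an orientation.
\end{defi}

An orientation is not part of the structure, and homomorphisms need not respect it. Orientations restrict to subconfigurations, so orientability is hereditary.

Fix an orientation. By (O2) and (C1), at most two flags leave any point. Each element $u$ therefore has countably many parents. It follows that $u$ has countably many \emph{ancestors} (parents, parents of parents, and so on), and that its \emph{height}
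$$h(u)=\sup\{h(v)+1\mid v\text{ is a parent of }u\}$$
is a countable ordinal.

\begin{defi}
An element is \emph{free} if no flag leaves it. A line is \emph{bound} if one flag leaves it, and a point is \emph{bound} if two do. An orientation is \emph{normal} if every element is free or bound. It is \emph{reduced} if it is normal and no two free lines have the same color.
\end{defi}

\begin{rem}\label{generate}
A bound line has the form $\pi_{a,i}(x)$, where $x$ and the entries of $a$ are its parents. A bound point has the form $\langle\ell,m\rangle$, where $\ell$ and $m$ are its parents. By induction on height, a normally oriented grid is the hull of its free elements.
\end{rem}

The free points are the whole generators mentioned in the introduction, and the free lines are the halves. The next lemma reassembles halves.

\begin{lemma}\label{pair}
Let $A$ be an oriented grid, and let $\{\ell_j,m_j\}$, $j\in J$, be pairwise disjoint two-element sets, each consisting of free lines of one color. Then the points $x_j=\langle\ell_j,m_j\rangle$ are bound and distinct. Reversing all the flags $(x_j,0,\ell_j)$ and $(x_j,1,m_j)$ gives an orientation in which the $x_j$ are free, the $\ell_j$ and $m_j$ are bound, and the flags leaving any other element are unchanged.
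\end{lemma}
\begin{proof}
Since $\ell_j$ and $m_j$ are free, both flags leave $x_j$. No other flag can do so, and hence $x_j$ determines $j$. After the reversal, (O1) and (O2) clearly hold. Each reversed flag enters some $x_j$, which now has no parents. A sequence violating (O3) could therefore use no reversed flag, and would violate (O3) for the original orientation.
\end{proof}

\begin{lemma}\label{reduce}
Every orientable grid has a reduced orientation.
\end{lemma}
\begin{proof}
Start with any orientation. Suppose that exactly one flag $(x,i,\ell)$ leaves a point $x$, and put $a=c(\ell)$ and $m=\pi_{a,1-i}(x)$. The flag $(x,1-i,m)$ leaves $m$. Reverse it, simultaneously for all such $x$. Then $x$ becomes bound and $m$ becomes free, and (O1) and (O2) persist.

Consider a sequence violating (O3) for the new directions. Each step from $x$ to $m$ along a reversed flag is followed by a step from $m$ to an entry $y$ of $a$. Replacing each such passage $x,m,y$ by $x,\ell,y$, we get a violation of (O3) for the original orientation. So we have obtained a normal orientation.

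Now divide the free lines of each color into pairs, leaving at most one over, and apply Lemma~\ref{pair}.
\end{proof}

\begin{lemma}\label{count}
Let $\nu$ be an infinite cardinal. If a grid $A$ has a reduced orientation with at most $\nu$ free points, then $A$ has at most $\nu^{\aleph_0}$ elements.
\end{lemma}
\begin{proof}
A free line is determined by its color. A bound line is determined by a color, a point and an index $i$, and a bound point by an ordered pair of lines. In each case, the elements involved are parents. As $(\nu^{\aleph_0})^{\aleph_0}=\nu^{\aleph_0}$, induction on $\xi<\omega_1$ shows that there are at most $\nu^{\aleph_0}$ elements of height $\xi$. Finally, $\aleph_1\leq\nu^{\aleph_0}$.
\end{proof}

\begin{lemma}\label{complete}
Every oriented configuration $X$ is a subconfiguration of a grid $F(X)=\overline X$. The orientation extends to $F(X)$ in such a way that all new elements are bound and no new flag leaves an element of $X$.
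\end{lemma}
\begin{proof}
We build a continuous chain of configurations $\langle X_\xi\mid\xi<\omega_1\rangle$ with $X_0=X$. If $\xi$ is even, then for each point $x$, color $a$ and index $i$ such that $\pi_{a,i}(x)$ is undefined in $X_\xi$, add a new line $\ell$ of color $a$ and the single flag $(x,i,\ell)$. If $\xi$ is odd, then for each pair $(\ell,m)$ of lines of the same color such that $\langle\ell,m\rangle$ is undefined in $X_\xi$, add a new point $x$ and the two flags $(x,0,\ell)$, $(x,1,m)$. Both steps preserve (C1) and (C2).

Let $F(X)$ be the union. Each of its colors appears at a countable stage, so it is a grid, and it is clearly the hull of $X$. Direct each new flag out of the element with which it was added. The parents of a new element then belong to earlier stages, and (O1)--(O3) hold.
\end{proof}

\begin{exam}\label{models}
Let $I$ be a set and $D\subseteq{}^\omega I$. Consider the configuration with set of points $I$, one line of color $a$ for each $a\in D$, and no flags. Lemma~\ref{complete} completes it to a grid $A(I,D)$ with a reduced orientation, whose free elements are exactly the points and lines with which we began. We write $A(I)$ for $A(I,\emptyset)$.

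If $\nu$ is infinite, $A(\nu)$ is generated by $\nu$ points. It has lines of every color, so by Lemma~\ref{count} it has exactly $\nu^{\aleph_0}$ elements.
\end{exam}

\section{Hulls, Directed Colimits}\label{colims}

The union of an $\omega$-chain of grids is usually not a grid, as it has new colors. The hull of the union will play the part taken in an mAEC by the metric completion. To ensure that it does not depend on the ambient grid, we restrict the embeddings.

\begin{defi}
Let $X$ be a subconfiguration of $Y$. A finite nonempty set $W\subseteq Y\setminus X$ is \emph{confined over $X$} if, counting only flags with both ends in $W\cup X$,
\begin{enumerate}
\item each line of $W$ is an end of at least two flags, and
\item each point of $W$ is an end of flags of at least two different colors.
\end{enumerate}
We say that $X$ is \emph{open} in $Y$ if there is no such $W$. An embedding is \emph{open} if its image is.
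\end{defi}

\begin{lemma}\label{open}
\begin{enumerate}
\item Let $X\subseteq Y\subseteq Z$ be subconfigurations. If $X$ is open in $Y$ and $Y$ in $Z$, then $X$ is open in $Z$. If $X$ is open in $Z$, then it is open in $Y$.
\item A directed union of open subconfigurations of $Y$ is open in $Y$.
\item If $Y$ is oriented, any subset closed under parents is an open subconfiguration.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $W\subseteq Z$ be confined over $X$. Either $W\subseteq Y$, or $W\setminus Y$ is confined over $Y$. This gives the first claim, and the second is immediate.

(2) Finitely many flags witness that a set is confined.

(3) Suppose that $X$ is closed under parents and $W$ is confined over $X$. Take $w\in W$ of maximal height. Then $w$ is not a parent of any element of $W\cup X$, so every flag joining $w$ to $W\cup X$ leaves $w$. This contradicts (O1) or (O2).
\end{proof}

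\begin{defi}
Let $\ck_0$ be the category of orientable grids and open embeddings. Let $\ck$ be obtained from $\ck_0$ by adjoining a new terminal object $\top$. That is, every object has exactly one morphism to $\top$, and the only morphism with domain $\top$ is the identity.
\end{defi}

\begin{theo}\label{dircolims}
The category $\ck$ has directed colimits. If a directed diagram in $\ck_0$ has a cocone in $\ck_0$, its colimit is the hull of the union of the images. Otherwise, its colimit is $\top$.
\end{theo}

The proof rests on the fact that the hull of an open subconfiguration is generated freely.

\begin{lemma}\label{hull}
Let $X$ be an open subconfiguration of a grid $A$. Then $\overline X$ is open in $A$, and every homomorphism $f$ from $X$ to a grid $B$ extends uniquely to a homomorphism $\overline X\to B$. If $f$ is an open embedding, the extension is an open embedding with image $\overline{f[X]}$.
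\end{lemma}
\begin{proof}
If $X$ is not a subgrid, there is $u\in A\setminus X$ of the form $\pi_{a,i}(x)$, with $x$ a point and $a$ a color of $X$, or of the form $\langle\ell,m\rangle$, with $\ell,m\in X$. Then $X\cup\{u\}$ is a subconfiguration. Since $\{u\}$ is not confined over $X$, the only flags joining $u$ to $X$ are $(x,i,u)$ in the first case, and $(u,0,\ell)$ and $(u,1,m)$ in the second. So $f$ has exactly one extension to $X\cup\{u\}$, which sends $u$ to $\pi_{f\circ a,i}(fx)$ or to $\langle f\ell,fm\rangle$, respectively.

We claim that $X\cup\{u\}$ is open. Let $W$ be confined over it. If no flag joins $u$ to $W$, then $W$ is confined over $X$. If some flag does, then $W\cup\{u\}$ is confined over $X$. Indeed, if $u$ is a line, it is an end of this flag and of $(x,i,u)$. If $u$ is a point, both of its flags of color $c(\ell)$ join it to $X$, so the flag joining it to $W$ has a different color. Either way we contradict the openness of $X$.

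Iterate this step, taking unions at limit stages and using Lemma~\ref{open}(2). The process ends at $\overline X$, which proves the first assertion.

If $f$ is an open embedding, apply that assertion to $f:X\to\overline{f[X]}$ and to $f^{-1}:f[X]\to\overline X$. By uniqueness, the two extensions are mutually inverse. Moreover, $\overline{f[X]}$ is open in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dircolims}]
A diagram with no cocone in $\ck_0$ has exactly one cocone in $\ck$, with vertex $\top$, and this is its colimit. This covers all diagrams containing $\top$.

Let $\langle A_i\mid i\in I\rangle$ be a directed diagram in $\ck_0$. We may treat its morphisms as inclusions, and form the configuration $X=\bigcup_iA_i$. Each $A_i$ is open in $X$, since a finite subset of $X$ lies in some $A_j$ with $j\geq i$. By Lemma~\ref{open}(1) and (2), a cocone with vertex $B\in\ck_0$ is the same thing as an open embedding $X\to B$.

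Suppose there is one, and identify $X$ with its image. The hull $\overline X$ is orientable, being a subgrid of $B$, and $X$ is open in it. By Lemma~\ref{hull}, any open embedding of $X$ in an object of $\ck_0$ extends uniquely to an open embedding of $\overline X$. The cocone with vertex $\top$ also factors uniquely through $\overline X$. Hence $\overline X$ is the colimit.
\end{proof}

\begin{rem}\label{concrete}
If $I$ is $\aleph_1$-directed, every color of $X=\bigcup_iA_i$ is a color of some $A_i$, so $X$ is already a grid. In that case the colimit is $X$ if $X$ is orientable, and $\top$ if not.
\end{rem}

\section{Grids as an Accessible Category}\label{acc}

For a regular cardinal $\lambda$, an object is \emph{$\lambda$-presentable} if its hom-functor preserves $\lambda$-directed colimits. The least such $\lambda$ is its \emph{presentability rank}. A category is \emph{$\lambda$-accessible} if it has $\lambda$-directed colimits and a set of $\lambda$-presentable objects from which every object can be obtained as a $\lambda$-directed colimit.

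Following \cite{BM}, an uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete proper filter, on any set, extends to an ultrafilter closed under countable intersections. Strongly compact cardinals have this property, and it passes from $\kappa$ to all larger cardinals. If there is such a cardinal at all, we may therefore make the following assumption.

\begin{assume}\label{assume}
In this section and the next, $\kappa$ is a regular $\omega_1$-strongly compact cardinal greater than $2^{\aleph_0}$.
\end{assume}

\begin{theo}\label{accessible}
The category $\ck$ is $\kappa$-accessible, and $\top$ is $\kappa$-presentable. For any cardinal $\mu\geq\kappa$, a normally oriented grid has size $\mu$ in $\ck$ if and only if it has exactly $\mu$ free elements.
\end{theo}

The number of free elements is thus the analogue of density character in \cite[3.1]{LR}. The three lemmas below follow the outline of the proof given there.

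\begin{lemma}\label{compact}
The colimit in $\ck$ of a $\kappa$-directed diagram in $\ck_0$ is its union.
\end{lemma}
\begin{proof}
By Remark~\ref{concrete}, it suffices to orient the union $A=\bigcup_{i\in I}A_i$. The sets $\{j\in I\mid j\geq i\}$ generate a $\kappa$-complete proper filter on $I$. Extend it to an ultrafilter $\cu$ closed under countable intersections, and choose an orientation of each $A_i$. Every flag of $A$ belongs to $A_i$ for $\cu$-almost all $i$, and we give it the direction that it has for $\cu$-almost all $i$. A violation of (O1), (O2) or (O3) would involve only countably many elements and flags, and so would occur in $\cu$-almost every $A_i$.
\end{proof}

\begin{lemma}\label{resolve}
Let $\lambda$ be regular and uncountable. A normally oriented grid $A$ is a $\lambda$-directed union of subgrids that are closed under parents and contain fewer than $\lambda$ free elements.
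\end{lemma}
\begin{proof}
Call a set $S$ of free elements \emph{closed} if it contains all free ancestors of its members. For such $S$, let $A_S$ consist of those $u\in A$ such that every free element among $u$ and its ancestors lies in $S$. Then $A_S$ is closed under parents, its set of free elements is $S$, and it contains every bound element whose parents it contains.

We check that $A_S$ is a subgrid. Let $x$ be a point and $a$ a color of $A_S$, and put $\ell=\pi_{a,i}(x)$. If $(x,i,\ell)$ leaves $x$, then $\ell$ is a parent of $x$. If not, $\ell$ is bound, and its parents are $x$ and the entries of $a$. In both cases $\ell\in A_S$. Next, let $\ell,m\in A_S$ have the same color, and put $x=\langle\ell,m\rangle$. If $(x,0,\ell)$ or $(x,1,m)$ enters $x$, then $x$ is a parent of $\ell$ or of $m$. If not, $x$ is bound, with parents $\ell$ and $m$. Again $x\in A_S$.

Unions of closed sets are closed, and every element lies in $A_S$ for some countable closed $S$. So the $A_S$ with $|S|<\lambda$ are as required.
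\end{proof}

By Lemma~\ref{open}(3), the inclusions between these subgrids are morphisms of $\ck$. If the orientation of $A$ is reduced, so is its restriction to each of them.

\begin{lemma}\label{present}
Let $\lambda\geq\kappa$ be regular. Then $\top$ is $\lambda$-presentable, and a normally oriented grid $A$ is $\lambda$-presentable if and only if it has fewer than $\lambda$ free elements.
\end{lemma}
\begin{proof}
A directed diagram containing $\top$ is eventually constant, so every functor preserves its colimit. Any other $\lambda$-directed colimit is a union of grids $B=\bigcup_iB_i$, by Lemma~\ref{compact}. As $\top$ has no morphism to a grid, it is $\lambda$-presentable.

Suppose $A$ has fewer than $\lambda$ free elements, and let $f:A\to B$ be a morphism. Some $B_i$ contains the images of all the free elements. Since $f^{-1}[B_i]$ is a subgrid, it is all of $A$ by Remark~\ref{generate}. By Lemma~\ref{open}(1), $f[A]$ is open in $B_i$. So $f$ factors through $B_i$, and does so uniquely.

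Conversely, if $A$ is $\lambda$-presentable, its identity factors through one of the subgrids of Lemma~\ref{resolve}. That subgrid must be $A$ itself.
\end{proof}

We can now prove Theorem~\ref{accessible}. By Lemma~\ref{count} there is, up to isomorphism, only a set of grids having a reduced orientation with fewer than $\kappa$ free elements. These grids and $\top$ are $\kappa$-presentable by Lemma~\ref{present}. Every object is a $\kappa$-directed colimit of them, by Lemmas~\ref{reduce}, \ref{resolve} and~\ref{compact}. Hence $\ck$ is $\kappa$-accessible.

Now let $A$ be normally oriented with $\rho$ free elements. If $\rho<\kappa$, the presentability rank of $A$ is at most $\kappa$. If $\rho\geq\kappa$, then $A$ is $\rho^+$-presentable but not $\lambda$-presentable for any regular $\lambda$ with $\kappa\leq\lambda\leq\rho$, so its rank is $\rho^+$. The statement about sizes follows.

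\begin{rem}
By Lemma~\ref{hull}, an injection $I\to J$ extends uniquely to a morphism $A(I)\to A(J)$. This gives a faithful functor that preserves directed colimits, by Theorem~\ref{dircolims}, and preserves sizes $\mu\geq\kappa$. Applying it to the underlying sets of linear orders, we see that $\ck$ has an EM-functor in the sense of \cite[\S5]{LR}.
\end{rem}

\section{Categoricity}\label{categ}

We come to the main result. Assumption~\ref{assume} remains in force.

\begin{theo}\label{main}
The category $\ck$ is accessible with directed colimits, and has an object of every size $\mu\geq\kappa$. For $\mu\geq\kappa$, it is $\mu$-categorical if and only if $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$.
\end{theo}

Each direction requires one lemma. The first says that halves are absorbed by sufficiently many whole generators. Its proof is a form of the Eilenberg swindle.

\begin{lemma}\label{absorb}
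Let $\mu$ be uncountable. If a grid $A$ has a normal orientation with exactly $\mu$ free points and at most $\mu$ free lines, then $A\cong A(\mu)$.
\end{lemma}
\begin{proof}
Enumerate the free lines as $\ell_\alpha$, $\alpha<\rho$, where $\rho\leq\mu$. By recursion on $\alpha$, choose pairwise distinct free points $x_{\alpha,n}$, $n<\omega$, so that
\begin{equation}\tag{$*$}
x_{\alpha,n}\text{ is not an ancestor of any }\ell_\beta\text{ with }\beta\leq\alpha.
\end{equation}
This is possible, as at most $|\alpha|+\aleph_0<\mu$ points are excluded at stage $\alpha$.

For all $\alpha$ and $n$, reverse the two flags of color $c(\ell_\alpha)$ at $x_{\alpha,n}$. Each of these flags originally leaves a line, and by (O1) these lines are pairwise distinct. They all become free, while the $x_{\alpha,n}$ become bound. So (O1) and (O2) still hold.

Suppose that a sequence violates (O3) for the new directions. It must use reversed flags infinitely often, and we consider two consecutive uses. The first leads from some $x_{\alpha,n}$ to a free line of color $c(\ell_\alpha)$. The next term is then an entry of $c(\ell_\alpha)$, which is a parent of $\ell_\alpha$. From there, the sequence follows the original parent relation until it reaches the point $x_{\beta,k}$ at which the second use begins. So $x_{\beta,k}$ is an ancestor of $\ell_\alpha$ in the original orientation, and $\beta<\alpha$ by $(*)$. We obtain an infinite decreasing sequence of ordinals, which is absurd.

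We therefore have a normal orientation in which each color has either no free lines or infinitely many. Divide the free lines of each color into pairs, with none left over, and apply Lemma~\ref{pair}. The result is a normal orientation without free lines. A color that originally had $\sigma>0$ free lines has cost us $\sigma\cdot\aleph_0$ free points and returned the same number. Hence the set $G$ of free points still has cardinality $\mu$.

Now $G$ is an open subconfiguration without lines, by Lemma~\ref{open}(3), and $\overline G=A$ by Remark~\ref{generate}. The same is true of $\mu$ in $A(\mu)$. By Lemma~\ref{hull}, any bijection $G\to\mu$ extends to an isomorphism $A\to A(\mu)$.
\end{proof}

The second lemma says that halves of different colors cannot be reassembled.

\begin{lemma}\label{rigid}
Let $\nu$ be infinite, and let $O$ be a reduced orientation of a grid $A$ with at most $\nu$ free points. Then any normal orientation $O'$ of $A$ disagrees with $O$ on at most $\nu$ flags. In particular, $O$ and $O'$ have the same free elements, with at most $\nu$ exceptions.
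\end{lemma}
\begin{proof}
Let $\Delta$ be the graph whose edges are the flags on which $O$ and $O'$ disagree, and whose vertices are the ends of these flags. Any edge at a vertex $u$ leaves $u$ in one of the two orientations, so $u$ has degree at most four. The connected components of $\Delta$ are thus countable, and it suffices to show that each contains a point that is free in $O$.

Fix a component, and let $y$ be a point in it of least $O$-height. Suppose that $y$ is bound in $O$, with leaving flags $(y,0,\ell)$ and $(y,1,m)$. If either of these leaves $y$ in $O'$, then by normality and (O2) both do, and no other flag does. The two orientations would then agree on all flags at $y$, although $y$ is a vertex of $\Delta$. So, in $O'$, these flags leave $\ell$ and $m$. They are edges of $\Delta$, and $\ell\neq m$ by (O1).

Suppose that some flag leaves $\ell$ in $O$, entering a point $z$. It is different from $(y,0,\ell)$, so by (O1) it does not leave $\ell$ in $O'$. It is therefore an edge of $\Delta$, and $z$ lies in our component. But $h(z)<h(\ell)<h(y)$ in $O$, contrary to the choice of $y$. Hence $\ell$ is free in $O$, and likewise so is $m$. These are distinct lines of the same color, which is impossible because $O$ is reduced. We conclude that $y$ is free in $O$.
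\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{dircolims} and~\ref{accessible}, $\ck$ is accessible with directed colimits, and $A(\mu)$ has size $\mu$ for each $\mu\geq\kappa$.

Assume that $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$, and let $A$ have size $\mu$. Then $A$ is a grid, since $\top$ is $\kappa$-presentable. Give it a reduced orientation, which has exactly $\mu$ free elements by Theorem~\ref{accessible}. If fewer than $\mu$ of these were points, Lemma~\ref{count} would show that $A$ has fewer than $\mu$ elements altogether. So there are $\mu$ free points, and $A\cong A(\mu)$ by Lemma~\ref{absorb}.

Assume instead that $\nu<\mu\leq\nu^{\aleph_0}$. As $\mu>2^{\aleph_0}$, the cardinal $\nu$ is infinite. Choose $D\subseteq{}^\omega\nu$ of cardinality $\mu$. The grid $A(\nu,D)$ of Example~\ref{models} has size $\mu$. By Lemma~\ref{rigid}, each of its normal orientations has at most $\nu$ free points. It is therefore not isomorphic to $A(\mu)$.
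\end{proof}

\begin{coro}\label{failure}
If there is an $\omega_1$-strongly compact cardinal, then there is an accessible category with directed colimits that is categorical in a proper class of successor cardinals, and has nonisomorphic objects of size $\mu$ for a proper class of successor cardinals $\mu$.
\end{coro}
\begin{proof}
For $\lambda\geq\kappa$, Theorem~\ref{main} says that $\ck$ is $\lambda^+$-categorical if and only if $\lambda^{\aleph_0}=\lambda$. This holds whenever $\lambda$ has the form $2^\sigma$. By K\"onig's theorem, it fails whenever $\lambda$ has countable cofinality.
\end{proof}

\begin{rem}
(1) For regular $\mu>2^{\aleph_0}$, the condition in Theorem~\ref{main} is equivalent to the sharp inequality $\mu\triangleright\aleph_1$ of \cite{MP} (see \cite[4.11]{LR} and \cite[2.5]{LRV}). So, for $\lambda\geq\kappa$, the category $\ck$ is $\lambda^+$-categorical exactly when $\lambda^+\triangleright\aleph_1$. This is the side condition under which $\lambda$-stability is derived from categoricity for mAECs in \cite[\S6]{LR}.

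(2) Categoricity in infinitely many consecutive cardinals does not transfer upward either. If $\lambda=\lambda^{\aleph_0}\geq\kappa$, then $\ck$ is categorical in $\lambda^{+},\lambda^{++},\dots$ and in $\lambda^{+\omega}$, but not in $\lambda^{+\omega+1}$.
\end{rem}

Lemma~\ref{rigid} also lets us count objects in the sizes where categoricity fails.

\begin{propo}
Suppose that $\mu\geq\kappa$, that $\nu<\mu\leq\nu^{\aleph_0}$, and that $2^\nu<2^\mu$. Then $\ck$ has at least $2^\mu$ nonisomorphic objects of size $\mu$.
\end{propo}
\begin{proof}
There are at least $2^\mu$ sets $D\subseteq{}^\omega\nu$ of cardinality $\mu$. Fix one of them, $D'$. It suffices to show that $A(\nu,D)\cong A(\nu,D')$ for at most $2^\nu$ sets $D$.

Let $f:A(\nu,D)\to A(\nu,D')$ be an isomorphism, and let $g$ be its restriction to $\nu$. Apply Lemma~\ref{rigid} to the given orientation of $A(\nu,D)$ and the one pulled back along $f$. Comparing the colors of their free lines, we see that $D$ differs from $\{a\in{}^\omega\nu\mid g\circ a\in D'\}$ in at most $\nu$ elements. By Lemma~\ref{count}, there are at most $(\nu^{\aleph_0})^\nu=2^\nu$ possibilities for $g$. There are likewise at most $2^\nu$ possibilities for the difference.
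\end{proof}

The hypotheses hold whenever $\nu\geq\kappa$ is a strong limit cardinal of countable cofinality and $\mu=2^\nu=\nu^{\aleph_0}$. For these $\mu$, the objects just constructed have cardinality $\mu$ as well as size $\mu$, and yet there is only one object of size $\mu^+$.

\section{The Large Cardinal Assumption}\label{large}

We now drop Assumption~\ref{assume}, and show that the accessibility of $\ck$ does depend on set theory. A stationary subset $S$ of a regular uncountable cardinal $\theta$ is \emph{nonreflecting} if $S\cap\beta$ is nonstationary in $\beta$ for every $\beta<\theta$ of uncountable cofinality.

\begin{propo}\label{ladder}
Suppose that $\theta$ has a nonreflecting stationary subset $S$ consisting of ordinals of cofinality $\omega$. Then $\top$ is the colimit of a $\theta$-chain in $\ck_0$, and so is not $\theta$-presentable.
\end{propo}
\begin{proof}
For each $\delta\in S$, choose an increasing cofinal map $\eta_\delta:\omega\to\delta$ such that $\eta_\delta(n)$ has the parity of $n$. We first recall the standard fact that, for $\alpha<\beta<\theta$, the sequences $\eta_\delta$ with $\delta\in S\cap(\alpha,\beta]$ have pairwise disjoint tails contained in $(\alpha,\beta)$. The proof is by induction on $\beta$, the successor case being trivial. For limit $\beta$, take a continuous increasing sequence $\langle\beta_\xi\rangle$ that starts at $\alpha$, is cofinal in $\beta$, and avoids $S$ at limit indices. Apply the induction hypothesis to each interval $(\beta_\xi,\beta_{\xi+1}]$. If $\beta\in S$, add a tail of $\eta_\beta$ above $\alpha$. It meets each of the other tails in a finite set, so they can be shortened to avoid it.

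We define a configuration $X$. Begin with two points $p$ and $q$. For an ordinal $\alpha$, let $a_\alpha$ be the color $(p,p,\dots)$ if $\alpha$ is even, and $(q,q,\dots)$ if $\alpha$ is odd. For $\alpha<\theta$, add a line $k_\alpha$ of color $a_\alpha$. For $\delta\in S$ and $n<\omega$, add a point $x^\delta_n$, a line $m^\delta_n$ of color $a_n$, and the flags
$$
(x^\delta_n,0,k_{\eta_\delta(n)}),\qquad (x^\delta_n,1,m^\delta_n),\qquad (x^\delta_{n+1},1,m^\delta_n).
$$
For $\beta<\theta$, let $X_\beta$ consist of $p$, $q$, the $k_\alpha$ with $\alpha<\beta$, and the $x^\delta_n$ and $m^\delta_n$ with $\delta<\beta$. This is a continuous chain of subconfigurations of cardinality less than $\theta$, with union $X$.

\emph{Each $X_\beta$ is open in $X$.} Let $W$ be confined over $X_\beta$. If $x^\delta_n\in W$, it needs flags of two colors, so $n>0$ and $m^\delta_{n-1}\in W$. That line needs two flags, so $x^\delta_{n-1}\in W$. By induction on $n$, then, $W$ contains no points. But a line outside $X_\beta$ is joined to no point of $X_\beta$, so $W$ contains no lines either.

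\emph{Each $X_\beta$ is orientable.} For $\delta\in S\cap\beta$, choose $N_\delta$ so that the tails $\{\eta_\delta(n)\mid n\geq N_\delta\}$ are pairwise disjoint. Direct the flags of the path $x^\delta_0,m^\delta_0,x^\delta_1,m^\delta_1,\dots$ toward $x^\delta_{N_\delta}$. Let $(x^\delta_n,0,k_{\eta_\delta(n)})$ leave the point if $n<N_\delta$, and the line otherwise. Disjointness of the tails gives (O1). Two flags leave $x^\delta_n$ only if $n<N_\delta$, and both then have color $a_n$, which gives (O2). For (O3), a sequence of parents can stay in one path for only finitely many steps, and it stops if it reaches $p$ or $q$. From a line $k_\alpha$ it can only go to $p$, to $q$, or to some $x^\delta_n$ with $n\geq N_\delta$, after which it meets no further line $k_\gamma$. So every such sequence is finite.

\emph{The union $X$ is not orientable.} Given an orientation, $X_\delta$ is closed under parents for a closed unbounded set of $\delta$, hence for some $\delta\in S$. Each flag $(x^\delta_n,0,k_{\eta_\delta(n)})$ must then leave $x^\delta_n$. By (O2), $(x^\delta_{n+1},1,m^\delta_n)$ leaves $m^\delta_n$. By (O1), $(x^\delta_n,1,m^\delta_n)$ leaves $x^\delta_n$. So $x^\delta_0,m^\delta_0,x^\delta_1,\dots$ violates (O3).

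Finally, complete each $X_\beta$ to an orientable grid $F(X_\beta)$ as in Lemma~\ref{complete}. It is open in its completion, by Lemma~\ref{open}(3). For $\beta<\gamma<\theta$, Lemma~\ref{hull} extends the inclusion $X_\beta\to F(X_\gamma)$ uniquely to a morphism $F(X_\beta)\to F(X_\gamma)$. These morphisms form a $\theta$-chain in $\ck_0$. A cocone in $\ck_0$ would embed $X$ in an orientable grid, so there is none, and the colimit is $\top$.
\end{proof}

Taking $\theta=\omega_1$, we see that $\ck_0$ does not have directed colimits, so $\top$ cannot be omitted. If $V=L$, every successor cardinal $\theta>\omega$ has a subset $S$ as in Proposition~\ref{ladder}, by Jensen \cite{J}. Since each object of an accessible category is $\theta$-presentable for all sufficiently large regular $\theta$, we obtain:

\begin{coro}
If $V=L$, then $\ck$ is not accessible.
\end{coro}

This leaves open the possibility that eventual categoricity for accessible categories with directed colimits holds in $L$. By Corollary~\ref{failure}, it would then be independent of ZFC, relative to the consistency of an $\omega_1$-strongly compact cardinal.

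\end{document}
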